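# A Buffon needle proof of the Bridgeman–Kahn identity with cusped boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlamis and Yarmola extended the Bridgeman–Kahn volume identity to finite-volume hyperbolic manifolds whose geodesic boundary has cusps. We give a short proof of their theorem in every dimension $n\ge 3$. The cusp term is found by sliding a segment along a line, and its harmonic number comes from a finite geometric series.

## 1. The theorem

Let $M$ be a complete, connected, finite-volume hyperbolic $n$-manifold with nonempty totally geodesic boundary. An *orthogeodesic* is an unoriented geodesic arc perpendicular to $\partial M$ at both ends. The multiset of their lengths is denoted by $|\mathcal O(M)|$.

A *boundary cusp* is a cusp whose flat cross-section has nonempty boundary. For each boundary cusp $\mathfrak c$, choose an embedded horoball neighborhood $B_{\mathfrak c}$. Let $d_{\mathfrak c}$ be the Euclidean distance between its two geodesic sides, measured along its bounding horosphere.

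For an unordered pair $P$ of disjoint hyperplanes in $\mathbb H^n$, let $f_P(p)$ be the probability that the geodesic through $p$ in a uniformly random direction crosses the two hyperplanes on opposite sides of $p$. The *Bridgeman–Kahn function* is
$$
F_n(\ell)=\int_{\mathbb H^n}f_P\,dV,\qquad\text{where the hyperplanes of $P$ are at distance }\ell>0. \tag{1}
$$
This is the definition in [BK, §2] and [VY, §4.1]: the volume of the set of unit vectors tangent to arcs joining the two hyperplanes, divided by $\operatorname{Vol}(S^{n-1})$.

Write $H(m)=1+\frac12+\dots+\frac1m$.

**Theorem (Vlamis–Yarmola).** *Let $M$ be as above and oriented, with $n\ge3$. Then*
$$
\operatorname{Vol}(M)=\sum_{\ell\in|\mathcal O(M)|}F_n(\ell)+c_n\sum_{\mathfrak c}\frac{\operatorname{Vol}(B_{\mathfrak c})}{d_{\mathfrak c}^{\,n-1}},
\qquad
c_n=\frac{H(n-2)\,\Gamma\!\left(\frac{n-2}2\right)}{\sqrt\pi\;\Gamma\!\left(\frac{n-1}2\right)},
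$$
*where $\mathfrak c$ runs over the boundary cusps.*

Put $\sigma_k=\operatorname{Vol}(S^k)=2\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$. Since $\Gamma(\frac n2)=\frac{n-2}2\,\Gamma(\frac{n-2}2)$, the constant can be written
$$
c_n=\frac{2H(n-2)}{n-2}\cdot\frac{\sigma_{n-2}}{\sigma_{n-1}}. \tag{2}
$$

### Previous work

Bridgeman [B] proved the identity for surfaces, including those with boundary cusps. Bridgeman and Kahn [BK] proved it for compact manifolds of every dimension. Calegari gave a short computation of $F_2$ [C1] and another decomposition of the volume of a compact manifold [C2]. Masai and McShane [MM] showed that the two decompositions have the same summands.

The only proof I know of the theorem above is that of Vlamis and Yarmola [VY]; see also [Y]. Its main content is the cusp term, whose computation uses:

- the formula for Liouville measure in endpoint coordinates, whose normalization is established separately in [Y];
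- a logarithmic formula for the length of a geodesic between two tangent hyperplanes;
- $n-2$ successive trigonometric integrations;
- three logarithmic double integrals, each evaluated in its own lemma;
- Legendre's duplication formula.

### What is new

The new part of this note is the computation in §2, which uses none of these five ingredients. We describe a unit vector by its base point and direction, and integrate over the base point first. The horizontal integral is a Buffon needle count, and the vertical integral is an integral of powers. What remains is the volume of two unit balls times the integral of a polynomial.

The decomposition in §3 is that of [B, BK, VY], and is included to make the proof complete. The viewpoint of integrating visual angles over base points appears, for the orthogeodesic terms, in [C1, C2]. The only outside inputs are the standard description of the universal cover and cusps of $M$, and ergodicity of the geodesic flow. Both are also used in [VY].

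## 2. The needle computation

Use the upper half-space $\{(x,h):x\in\mathbb R^{n-1},\ h>0\}$, in which $dV=h^{-n}\,dx\,dh$. Write $t_+=\max(t,0)$.

**Lemma.** *Let $n\ge3$ and $d>0$, and let $P$ consist of the hyperplanes $x_1=0$ and $x_1=d$. Then $f_P$ depends only on $(x_1,h)$, vanishes outside $0\le x_1\le d$, and satisfies*
$$
I:=\int_0^\infty\!\!\int_{\mathbb R}f_P\,dx_1\,\frac{dh}{h^n}=\frac{c_n}{(n-1)\,d^{\,n-2}}.
$$

*Proof.* The first two assertions follow from translation invariance and convexity of the slab. The model is conformal, so a random direction at any point is a uniformly distributed Euclidean unit vector. Write it as
$$
(u\sin\theta,\ \cos\theta),\qquad u\in S^{n-2},\quad 0<\theta<\pi.
$$
The spherical measure is $\sin^{n-2}\theta\,d\theta\,du$, and we discard the null set $u_1=0$. By Tonelli's theorem we may integrate first over $x_1$, then over $h$, and last over the direction.

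**Position.** The geodesic through $(x,h)$ in this direction is a vertical semicircle with center $x+hu\cot\theta$ and radius $h/\sin\theta$. It projects bijectively onto an open interval of the $x_1$-axis, the *needle*, with endpoints
$$
x_1+hu_1\,\frac{\cos\theta\pm1}{\sin\theta}.
$$
So the needle has length $hw$, and the point $x_1$ cuts it into two pieces of lengths $hws$ and $hw(1-s)$, where
$$
w=\frac{|2u_1|}{\sin\theta},\qquad s=\frac{1-\cos\theta}2.
$$

Ignore the two values $x_1=0,d$. The geodesic crosses the two hyperplanes on opposite sides of $(x,h)$ exactly when *the needle covers $[0,d]$ but neither piece does*.

As $x_1$ varies, the needle and its pieces slide rigidly. A sliding interval of length $L$ covers $[0,d]$ for a set of positions of measure $(L-d)_+$. The two pieces cannot both cover $[0,d]$, and if one does, so does the needle. The positions we want therefore have measure
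$$
(hw-d)_+-(hws-d)_+-\bigl(hw(1-s)-d\bigr)_+. \tag{3}
$$

**Height.** For $a>0$ and $n\ge3$,
$$
\int_0^\infty(ha-d)_+\,\frac{dh}{h^n}
=\int_{d/a}^\infty\Bigl(\frac a{h^{n-1}}-\frac d{h^n}\Bigr)dh
=\frac{a^{n-1}}{(n-1)(n-2)\,d^{\,n-2}}.
$$
Hence the integral of (3) against $h^{-n}\,dh$ is
$$
\frac{w^{n-1}\bigl(1-s^{n-1}-(1-s)^{n-1}\bigr)}{(n-1)(n-2)\,d^{\,n-2}}.
$$

**Direction.** Since $ds=\frac12\sin\theta\,d\theta$ and $\sin^2\theta=4s(1-s)$, we have
$$
w^{n-1}\sin^{n-2}\theta\,d\theta=|2u_1|^{n-1}\frac{d\theta}{\sin\theta}=|2u_1|^{n-1}\frac{ds}{2s(1-s)}.
$$
Averaging over directions gives
$$
(n-1)(n-2)\,d^{\,n-2}\,\sigma_{n-1}\,I
=\int_{S^{n-2}}|2u_1|^{n-1}\,du\;\cdot\int_0^1\frac{1-s^{n-1}-(1-s)^{n-1}}{2s(1-s)}\,ds. \tag{4}
$$

In polar coordinates $ru$ on $\mathbb R^{n-1}$, the region $0<r<|2u_1|$ is the disjoint union of the two open unit balls centered at $\pm e_1$. The first factor in (4) is $n-1$ times the volume of this region. Each ball has volume $\sigma_{n-2}/(n-1)$, so this factor equals $2\sigma_{n-2}$.

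The second integrand in (4) is
$$
\frac12\left(\frac{1-s^{n-2}}{1-s}+\frac{1-(1-s)^{n-2}}{s}\right)=\frac12\sum_{k=0}^{n-3}\bigl(s^k+(1-s)^k\bigr),
$$
so the second factor equals $H(n-2)$. Comparing (4) with (2) proves the lemma. ∎

## 3. Proof of the theorem

### Standard background

For (a) and (b), see [K] or [F, §2]. For (c), see [N, Theorem 8.3.7].

**(a)** We have $M=C/G$, where $G$ is a discrete group of isometries acting freely on $\mathbb H^n$. The convex set $C$ is the complement of countably many open half-spaces whose closures in $\mathbb H^n$ are disjoint. Call their bounding hyperplanes *walls*. For an unordered pair $P$ of distinct walls, let $G_P$ be its stabilizer.

**(b)** Two distinct walls either have a unique common perpendicular or are tangent at infinity. The $G$-orbits of pairs of the first kind correspond bijectively to orthogeodesics, and those of the second kind to boundary cusps. If $P$ corresponds to $\mathfrak c$, we can choose coordinates in which its walls are $x_1=0$ and $x_1=d_{\mathfrak c}$, the group $G_P$ preserves $h$ and acts on $x$ by Euclidean isometries, and
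$$
B_{\mathfrak c}=E\times[1,\infty),\qquad E=\{x:0\le x_1\le d_{\mathfrak c}\}/G_P,
$$
with $E$ compact. (A tangency point is a cusp point because the product of the reflections in the two walls is a parabolic deck transformation of the double of $M$. No third wall reaches that point, since the half-spaces in (a) are disjoint.)

**(c)** (Hopf) The geodesic flow of a complete, connected, finite-volume hyperbolic manifold without boundary is ergodic.

### Decomposing the volume

Apply (c) to the double of $M$. Almost every geodesic enters the other half of the double in both forward and backward time. Thus, for almost every unit vector based in $C$, its geodesic leaves $C$ in both directions.

A geodesic crosses a hyperplane at most once, so on leaving $C$ it stays in the half-space it has entered. It therefore crosses exactly two walls, one on each side of its base point. Hence
$$
\sum_P f_P=1\quad\text{almost everywhere on }C,
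$$
where $P$ runs over the unordered pairs of distinct walls. By convexity, each $f_P$ vanishes outside $C$.

Integrate over a fundamental domain $D$ for $G$ in $C$, and group the pairs into $G$-orbits $[P]$. Since $f_{gP}=f_P\circ g^{-1}$ and all terms are nonnegative,
$$
\operatorname{Vol}(M)=\sum_{[P]}\ \sum_{g\in G/G_P}\int_{g^{-1}D}f_P\,dV=\sum_{[P]}\int_{\mathbb H^n/G_P}f_P\,dV. \tag{5}
$$

### Orthogeodesic terms

Suppose $P$ corresponds to an orthogeodesic of length $\ell$. Then $G_P$ fixes the midpoint of the common perpendicular, so it is trivial. By (1), the term of $[P]$ in (5) is $F_n(\ell)$.

### Cusp terms

Suppose $P$ corresponds to $\mathfrak c$. Use the coordinates in (b), and put $d=d_{\mathfrak c}$. If $G_P$ preserves each of the two walls, then $E=[0,d]\times E'$ for a closed flat manifold $E'$, of volume $A$, say. Then
$$
\operatorname{Vol}(B_{\mathfrak c})=Ad\int_1^\infty\frac{dh}{h^n}=\frac{Ad}{n-1},
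$$
and the lemma gives
$$
\int_{\mathbb H^n/G_P}f_P\,dV=A\,I=\frac{c_nA}{(n-1)\,d^{\,n-2}}=c_n\,\frac{\operatorname{Vol}(B_{\mathfrak c})}{d^{\,n-1}}.
$$
If some element of $G_P$ exchanges the walls, pass to the index-two subgroup preserving each. This doubles both the integral and the volume of the cusp neighborhood, so the term is again $c_n\operatorname{Vol}(B_{\mathfrak c})/d^{\,n-1}$.

Substituting these terms into (5) proves the theorem. ∎

## References

[B] M. Bridgeman, *Orthospectra of geodesic laminations and dilogarithm identities on moduli space*, Geom. Topol. 15 (2011), 707–733.

[BK] M. Bridgeman and J. Kahn, *Hyperbolic volume of manifolds with geodesic boundary and orthospectra*, Geom. Funct. Anal. 20 (2010), 1210–1230. arXiv:1002.1905.

[C1] D. Calegari, *Bridgeman's orthospectrum identity*, Topology Proc. 38 (2011), 173–179. arXiv:1003.5597.

[C2] D. Calegari, *Chimneys, leopard spots and the identities of Basmajian and Bridgeman*, Algebr. Geom. Topol. 10 (2010), 1857–1863.

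[F] R. Frigerio, *Commensurability of hyperbolic manifolds with geodesic boundary*, Geom. Dedicata 118 (2006), 105–131. arXiv:math/0502209.

[K] S. Kojima, *Polyhedral decomposition of hyperbolic manifolds with boundary*, Proc. Workshops Pure Math. 10 (1990), 37–57.

[MM] H. Masai and G. McShane, *Equidecomposability, volume formulae and orthospectra*, Algebr. Geom. Topol. 13 (2013), 3135–3152.

[N] P. J. Nicholls, *The Ergodic Theory of Discrete Groups*, London Math. Soc. Lecture Note Ser. 143, Cambridge University Press, 1989.

[VY] N. G. Vlamis and A. Yarmola, *The Bridgeman–Kahn identity for hyperbolic manifolds with cusped boundary*, Geom. Dedicata 194 (2018), 81–97. arXiv:1608.00600.

[Y] A. Yarmola, *Convex hulls in hyperbolic 3-space and generalized orthospectral identities*, Ph.D. thesis, Boston College, 2016.
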